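\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\GL}{\mathrm{GL}}

\begin{document}

\begin{center}
\large \textbf{An Elementary Proof of Gluck's Theorem on Set-Stabilizers}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{center}
\textbf{ABSTRACT}
\end{center}

\medskip
\noindent Gluck proved that every finite solvable permutation group has a set-stabilizer which is an extension of an elementary abelian 3-group by a 2-group. We give a short proof that needs no bound on group orders, no classification of primitive groups, and no machine computation.

\bigskip

\begin{center}
\textbf{1. Introduction}
\end{center}

\medskip

Let $G$ be a solvable group of permutations of a finite set $\Omega$. How much of $G$ must survive when we pass to the stabilizer of a well-chosen subset? If $|G|$ is odd, nothing need survive [2, Corollary 1]. In general the primes 2 and 3 are both unavoidable, as $S_4$ and the affine semilinear group of degree 8 show. Gluck [3] proved that the odd part of the stabilizer can nevertheless be made very restricted, and thereby answered the finite case of a question of Babai [1, Question 7d].

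\medskip
\noindent \textbf{Theorem A} (Gluck) Every finite solvable permutation group has a set-stabilizer $S$ for which $O^2(S)$ is an elementary abelian 3-group, possibly trivial. Such a group $S$ is monomial, and the degree of each of its irreducible characters is a power of 2.

\medskip

The proof in [3] handles large primitive groups by counting, using Wolf's bound [8] on their orders. For degrees 16, 25, 27 and 32 it uses descriptions of solvable linear groups from [6]. For imprimitive groups it invokes the classification [2, Theorem 1] of the primitive solvable groups with no regular orbit on the power set, and then treats systems of 2, 3, 4, 5, 7, 8 and 9 blocks individually. Sabatini [7] has proved related theorems, including the existence of a 3-coloring whose stabilizer is an elementary abelian 2-group. His proofs combine regular orbit theorems with computer calculations in small degrees.

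Two observations allow us to dispense with all of these tools. First, except in degree 8, we may replace a primitive solvable group by the full affine group containing it. Once a few small spaces are dealt with, a suitable subset of an affine space is obtained by adding one point to a suitable subset of a hyperplane (Lemma 2.3). Second, the primitive case of Theorem A already supplies the coloring of the blocks that the imprimitive case requires (Lemma 2.5), whatever the number of blocks. The only results we quote are the affine structure of primitive solvable groups and, for the last sentence of Theorem A, two textbook facts about characters.

The inductive statement, Theorem 3.1 below, is Gluck's [3, Theorem 3.2], so we recover that stronger result as well. The method of coloring blocks by subsets of a block comes from [2, 3] and [7, Section 2.3]. Lemma 2.5 is a weak form of Sabatini's 3-coloring theorem, and our proof of it uses Babai's remark [1, Observation 13.2] that a set of orbit representatives for an abelian permutation group has trivial stabilizer. For earlier explicit colorings of linear and affine spaces, see [5] and [1].

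\bigskip

\begin{center}
\textbf{2. Primitive Groups}
\end{center}

\medskip

Let $(G,\Omega)$ be a finite permutation group of degree $n$, and write $G_\Delta$ for the setwise stabilizer of $\Delta\subseteq\Omega$. Call $\Delta$ ``good'' for $G$ if $O^2(G_\Delta)$ is an elementary abelian 3-group, possibly trivial. Since $O^2(G_\Delta)$ is generated by the elements of odd order in $G_\Delta$, the set $\Delta$ is good exactly when \textit{the elements of odd order in $G_\Delta$ commute with one another and have order 1 or 3}. A set that is good for $G$ is good for every subgroup of $G$. We will often use the fact that an element of odd order which permutes at most two objects fixes each of them.

Call $G$ ``nice'' if it has good sets of at least three different cardinalities. The complement of a good set is good. Hence $G$ is nice if and only if it has two good sets of different cardinalities, both at most $n/2$; this is the definition in [3]. Equally, we may ask that both cardinalities be at least $n/2$.

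Throughout this section, $V$ is a vector space of dimension $d\geq 1$ over $\mathrm{GF}(p)$, with $p$ prime, and $n=p^d$. The group of all invertible affine maps of $V$ is denoted $\AGL(V)$. Spans and hyperplanes are understood in the affine sense. Recall that a primitive solvable group of degree greater than 1 can be identified with a subgroup of some $\AGL(V)$ in which the stabilizer of 0 is irreducible on $V$.

\medskip
\noindent \textbf{Lemma 2.1} Let $G\leq\AGL(V)$. Then $G$ is nice if $n$ is 4, 9 or a prime, or if $n=8$ and $G$ is primitive and solvable.

\medskip
\noindent \textit{Proof.} If $n\leq 3$, then $G\leq S_3$ and every subset is good. If $n$ is 4 or 5, then the stabilizer in $\AGL(V)$ of a set of size 1 or 2 has order 2, 4 or 6, so these sets are good.

Now let $n\geq 7$. It suffices to find a pair whose pointwise stabilizer has order dividing 6 and a triple whose pointwise stabilizer is trivial. Indeed, the pair is then good because elements of odd order that stabilize it fix it pointwise, and the triple is good because its stabilizer embeds in $S_3$.

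If $n$ is prime, only the identity fixes two points. If $n=9$, only the identity fixes three noncollinear points, so the pointwise stabilizer of a pair acts semiregularly on the six points off its line.

If $n=8$, let $M$ be the stabilizer of 0, and let $Q$ be a minimal normal subgroup of $M$, say a $q$-group. By irreducibility, $Q$ fixes none of the seven nonzero vectors. Thus $q=7$, and $Q$ is generated by a 7-cycle on these vectors. The normalizer of $Q$ in $S_7$ is $\AGL(1,7)$, so only the identity of $M$ fixes two nonzero vectors. By transitivity, only the identity of $G$ fixes three points, and the pointwise stabilizer of a pair is again semiregular on six points. \hfill$\Box$

\medskip
\noindent \textbf{Lemma 2.2} If $n=16$, then $\AGL(V)$ is nice.

\medskip
\noindent \textit{Proof.} Write $V=U\oplus W$ with $|U|=|W|=4$. Choose nonzero vectors $u\in U$ and $w\in W$, and put $t=u+w$. We show that $X=U\cup W$ and $Y=X\cup\{t\}$, of sizes 7 and 8, are good. Let $g:x\mapsto Ax+b$ be an element of odd order in $\AGL(V)$.

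Suppose that $g$ stabilizes $X$. The seven vectors of $X$ have sum 0, and their images have sum $7b=b$, so $g$ is linear. The only 2-dimensional linear subspaces contained in $X$ are $U$ and $W$. Hence $g$ lies in $\GL(U)\times\GL(W)\cong S_3\times S_3$, and $X$ is good.

Suppose that $g$ stabilizes $Y$. Summing over $Y$ gives $At=t$, so $g$ permutes the pairs $\{x,x+t\}$ contained in $Y$. The only such pairs are $\{0,t\}$ and $\{u,w\}$. Hence $g$ stabilizes each pair and so fixes the point $t$. Thus $g$ stabilizes $X$, and $Y$ is good because $X$ is. \hfill$\Box$

\medskip
\noindent \textbf{Lemma 2.3} Suppose that $d\geq 2$ and $n\notin\{4,8,9,16\}$. Let $H$ be a hyperplane of $V$, and let $v\in V-H$. If $\Gamma\subseteq H$ is good for $\AGL(H)$ and $|\Gamma|\geq|H|/2$, then $\Delta=\Gamma\cup\{v\}$ is good for $\AGL(V)$ and $|\Delta|\leq n/2$.

\medskip
\noindent \textit{Proof.} Put $h=|H|=n/p$. Then $h\geq16$ if $p=2$, $h\geq 9$ if $p=3$, and $h\geq5$ if $p\geq5$. In each case
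$$h/2-2>h/p^2. \eqno(1)$$
If $p$ is odd, then $\Gamma$ is too large to lie in a hyperplane of $H$, and $|\Delta|\leq h+1\leq n/2$. If $p=2$, then $\dim H\geq4$, so $H$ and each of its hyperplanes are stabilized by elements of order 7 in $\AGL(H)$. The good set $\Gamma$ is therefore none of these sets. Thus, for every $p$, the set $\Gamma$ spans $H$ and $|\Delta|\leq n/2$.

Call a point of $\Delta$ essential if it lies outside the span of the other points of $\Delta$. Clearly $v$ is essential. If there were three essential points, deleting them one by one would lower the dimension of the span three times. This would give
$$h/2-2\leq|\Delta|-3\leq p^{d-3}=h/p^2,$$
contrary to (1). (When $d=2$, the remaining set would be empty.) So there are at most two essential points.

An element of odd order in $\AGL(V)_\Delta$ permutes the essential points, and hence fixes $v$. It therefore stabilizes $\Gamma$ and its span $H$. Let $g$ and $g'$ be two such elements. Since $\Gamma$ is good, $g^3$ and $[g,g']$ act trivially on $H$. They also fix $v$, so both are the identity. \hfill$\Box$

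\medskip
\noindent \textbf{Corollary 2.4} If $n\neq 8$, then $\AGL(V)$ is nice. Every primitive solvable group of degree at least 2 is nice.

\medskip
\noindent \textit{Proof.} We prove the first statement by induction on $d$. By Lemmas 2.1 and 2.2, we may assume that $d\geq 2$ and $n\notin\{4,8,9,16\}$. A hyperplane $H$ then has $|H|\neq8$, so it contains two good sets of different sizes, both at least $|H|/2$. Lemma 2.3 turns them into good subsets of $V$ of different sizes, both at most $n/2$. The second statement follows from the first and the case $n=8$ of Lemma 2.1. \hfill$\Box$

\medskip
\noindent \textbf{Lemma 2.5} Let $(K,I)$ be a primitive solvable group with $|I|\geq 2$. Then $I$ is a disjoint union of possibly empty sets $P_1,P_2,P_3$, with $|P_1|<|P_2|$, such that the identity is the only element of odd order in $K$ that stabilizes all three.

\medskip
\noindent \textit{Proof.} By Corollary 2.4, there is a good set $\Gamma$ with $|\Gamma|>|I|/2$. Put $E=O^2(K_\Gamma)$, an abelian 3-group. Let $P_1$ consist of one point from each $E$-orbit of length greater than 1 in $\Gamma$. Let $P_2=\Gamma-P_1$ and $P_3=I-\Gamma$. Then $|P_1|\leq|\Gamma|/3<|P_2|$.

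Suppose that $g\in K$ has odd order and stabilizes the three sets. Then $g\in E$. As $g$ stabilizes $P_1$ and every $E$-orbit, it fixes each point of $P_1$. Since $E$ is abelian, $g$ fixes every point in the $E$-orbits of these points, and hence every point of $\Gamma$. A nonidentity affine map fixes at most half of the points, so $g=1$. \hfill$\Box$

\bigskip

\begin{center}
\textbf{3. The General Case}
\end{center}

\medskip

\noindent \textit{Notation.} Given a permutation group $(G,\Omega)$ and a partition $\Omega=\Omega_1\cup\ldots\cup\Omega_m$, let $G_i$ be the group induced on $\Omega_i$ by the setwise stabilizer of $\Omega_i$. Cubes and commutators can be computed on each part separately, so the following holds.

\begin{itemize}
\item[$(*)$] If each $\Delta\cap\Omega_i$ is good for $G_i$, and the elements of odd order in $G_\Delta$ stabilize every $\Omega_i$, then $\Delta$ is good for $G$.
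\end{itemize}

\noindent \textbf{Theorem 3.1} Every finite solvable permutation group $(G,\Omega)$ with $|\Omega|\geq 2$ is nice.

\medskip
\noindent \textit{Proof.} We use induction on $|\Omega|$. Suppose first that $\Omega$ is the disjoint union of two nonempty $G$-invariant sets. These contain good sets of sizes $a<a'$ and $b<b'$ respectively, by induction or, for a single point, trivially. By $(*)$, there are good sets for $G$ of sizes $a+b<a+b'<a'+b'$.

By Corollary 2.4, we may now assume that $G$ is transitive and imprimitive. Choose a system of maximal proper blocks $\Omega_1,\ldots,\Omega_m$, so that $G$ induces a primitive solvable group $K$ on $I=\{1,\ldots,m\}$. Let $P_1,P_2,P_3$ be given by Lemma 2.5. The groups $G_i$ are permutation isomorphic, so by induction there are integers $a_1<a_2<a_3$ such that each $G_i$ has good sets of all three sizes.

Let $(b_1,b_2,b_3)$ be any ordering of $a_1,a_2,a_3$. For $j=1,2,3$ and each $i\in P_j$, choose a good subset of $\Omega_i$ of size $b_j$, and let $\Delta$ be the union of the chosen sets. The $b_j$ are distinct, so the image in $K$ of any element of $G_\Delta$ stabilizes $P_1$, $P_2$ and $P_3$. If the element has odd order, this image is trivial by Lemma 2.5. Hence $\Delta$ is good by $(*)$, and
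$$|\Delta|=b_1|P_1|+b_2|P_2|+b_3|P_3|.$$

Put $\delta=|P_2|-|P_1|>0$. Interchanging $b_1$ and $b_2$ changes $|\Delta|$ by $\delta(b_1-b_2)$. Thus the distinct positive numbers $\delta(a_2-a_1)$ and $\delta(a_3-a_1)$ both occur as differences between cardinalities of good sets. There must therefore be at least three such cardinalities. \hfill$\Box$

\medskip
\noindent \textit{Proof of Theorem A.} Groups of degree at most 1 are trivial, and in every other case Theorem 3.1 provides a good set. Its stabilizer $S$ has an abelian normal subgroup $O^2(S)$ whose quotient is a 2-group. The irreducible character degrees of a finite group divide the index of any abelian normal subgroup [4, Theorem 6.15]. A finite group with an abelian normal subgroup and supersolvable quotient is monomial [4, Theorems 6.22 and 6.23]. These two facts give the remaining assertions. \hfill$\Box$

\medskip
\noindent \textbf{Example 3.2} Degree 8 must be excluded from the first statement of Corollary 2.4, because $\AGL(3,2)$ has no good set. It is enough to consider sets $\Delta$ with $|\Delta|\leq4$. If $|\Delta|\leq 2$, the stabilizer contains the pointwise stabilizer of a pair, which is isomorphic to $S_4$. If $|\Delta|=3$, the stabilizer is itself isomorphic to $S_4$. If $|\Delta|=4$, then $\Delta$ is a plane or an affine basis, and its stabilizer induces $S_4$ on it. Since $O^2(S_4)=A_4$, none of these sets is good.

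\bigskip

\begin{center}
\textbf{References}
\end{center}

\medskip
\noindent \textbf{1}. L. Babai, Asymmetric coloring of locally finite graphs and profinite permutation groups: Tucker's Conjecture confirmed, J. Algebra 607 (2022), 64--106.

\medskip
\noindent \textbf{2}. D. Gluck, Trivial set-stabilizers in finite permutation groups, Canad. J. Math. 35 (1983), 59--67.

\medskip
\noindent \textbf{3}. D. Gluck, Set-stabilizers in solvable permutation groups, J. Group Theory 28 (2025), 1297--1305. Our numbering refers to arXiv:2412.17976.

\medskip
\noindent \textbf{4}. I. M. Isaacs, Character theory of finite groups, Academic Press, New York, 1976.

\medskip
\noindent \textbf{5}. S. Klav\v{z}ar, T.-L. Wong and X. Zhu, Distinguishing labellings of group action on vector spaces and graphs, J. Algebra 303 (2006), 626--641.

\medskip
\noindent \textbf{6}. O. Manz and T. R. Wolf, Representations of solvable groups, Cambridge University Press, Cambridge, 1993.

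\medskip
\noindent \textbf{7}. L. Sabatini, On stabilizers in finite permutation groups, Bull. London Math. Soc. 58 (2026); arXiv:2411.18534.

\medskip
\noindent \textbf{8}. T. R. Wolf, Solvable and nilpotent subgroups of $\GL(n,q^m)$, Canad. J. Math. 34 (1982), 1097--1111.

\end{document}
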